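\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Ess}{\mathcal{E}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\Cz}{\mathbb{C}[\mathbf{z}^{(v)}]}
\newcommand{\init}{\operatorname{init}}

\begin{document}
\pagestyle{plain}
\title{An elementary proof of the Gr\"obner basis theorem for covexillary
Kazhdan--Lusztig ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of [Li--Yong '12] that the essential minors
of a covexillary Kazhdan--Lusztig ideal are a Gr\"obner basis, for a term order
that also degenerates the tangent cone. One substitution,
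$N\mapsto N(1+EN)^{-1}$, carries a ladder determinantal ideal onto the
Kazhdan--Lusztig ideal and changes no initial term. The ladder ideal is treated by
extracting a single coefficient, adapting an idea of [Sturmfels--Sullivant '06].
No earlier Gr\"obner basis theorem, multidegree formula or symmetric function
identity is needed. We then derive the accompanying prime decomposition,
multiplicity rule and Hilbert series directly from the initial ideal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $X_w\subseteq{\rm Flags}(\mathbb C^n)$ be the Schubert variety of $w\in S_n$,
and let $e_v\in X_w$ be a torus fixed point. Up to a factor of affine space, a
neighbourhood of $e_v$ is cut out by the Kazhdan--Lusztig ideal $I_{v,w}$. This
ideal is generated by minors of a matrix whose entries are variables, $0$'s and
$1$'s. Because of the $1$'s it need not be homogeneous, and this is the obstacle
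to reading off the tangent cone and the multiplicity ${\rm mult}_{e_v}(X_w)$.

L.~Li and A.~Yong \cite{LY} overcame the obstacle when $w$ is covexillary. Their
main result \cite[Theorem~4.4]{LY} says that the essential minors are a Gr\"obner
basis for a certain term order that selects from each minor a term of lowest
degree. Our purpose is to prove this theorem, for all $v\le w$ and for the same
term order, in two elementary steps.

First we remove the $1$'s. For one rank condition this is done by taking a Schur
complement, but different rank conditions have different Schur complements. We
observe that all of them are, up to invertible row and column operations,
submatrices of a single matrix
\[Y=N(1+EN)^{-1}.\]
Here $N$ holds the variables and $E$ is a diagonal matrix of $0$'s and $1$'s. The
nonzero entries of $Y$ are a new system of coordinates, with the same initial terms
as the old one. In these coordinates $I_{v,w}$ is generated by minors of a generic
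matrix.

Second, for each monomial $m$ that is not divisible by the initial term of one of
these minors, we write down a linear functional that equals $1$ on $m$, vanishes on
all smaller monomials, and vanishes on the ideal. So $m$ is not in the initial
ideal, and the theorem follows.

\subsection{Some related work}
The proof in \cite{LY} constructs an auxiliary covexillary permutation
$\Theta_{v,w}$ and applies to it the Gr\"obner basis and prime decomposition
theorems of A.~Knutson, E.~Miller and A.~Yong \cite{KMY}. This gives one
containment of monomial ideals. Equality comes from comparing multidegrees, by
means of a formula of A.~Woo and A.~Yong \cite{WY12}, an identity of flagged double
Schur functions, and a lemma of A.~Knutson and E.~Miller \cite{KM}. We use none of
these ingredients.

D.~Anderson, T.~Ikeda, M.~Jeon and R.~Kawago \cite{AIJK} reproved the multiplicity
rule of \cite{LY} and extended it to the classical types. They use a direct sum
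embedding to identify a covexillary Kazhdan--Lusztig variety, up to affine factors,
with one from a larger Grassmannian, where multiplicities were known. R.~Singh
\cite{Singh} gave a related embedding of covexillary matrix Schubert varieties.
These isomorphisms are the closest precedents for our first step. Our substitution
stays in the original polynomial ring and respects the term order, which is what
the Gr\"obner basis theorem requires, and it needs no facts about Grassmannians.

The statement proved in our second step, on one-sided mixed ladder determinantal
ideals, is known; see \cite{GM,KMY,Gorla} and the proof by linkage of E.~Gorla,
J.~Migliore and U.~Nagel \cite{GMN}. It is a substantial special case of the main
theorem, so we prove it rather than quote it. The idea of cutting a monomial into
antichains, while writing a matrix as a sum of matrices of rank one, is due to
B.~Sturmfels and S.~Sullivant \cite[Section~4]{SS}. Building on work of A.~Simis and
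B.~Ulrich \cite{SU}, they used it for the minors of one size in a generic matrix.
We replace their join ideals by an explicit functional, and add a grading argument
that accommodates several rank conditions at once.

The combinatorics of the initial ideal was worked out in \cite{KMY}. Its pipe
dreams are the excited Young diagrams of V.~Kreiman \cite{Kreiman} and of T.~Ikeda
and H.~Naruse \cite{IN}. We include short proofs for completeness. They are in the
spirit of the treatment of subword and tableau complexes in \cite{KMsub,KMYtab}.

\subsection{Organization and summary of results}
Section~2 fixes notation. Section~3 states the Gr\"obner basis theorem
(Theorem~\ref{thm:main}) and the change of coordinates behind it
(Theorem~\ref{thm:psi}). Section~4 states the other covexillary theorems of
\cite{LY} (Theorems~\ref{thm:prime} and~\ref{thm:formulae}). The proof of the main
theorem is Section~5, which can be read directly after Section~3. Section~6 proves
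the theorems of Section~4, and Section~7 has some closing remarks.

\section{Preliminaries}

\subsection{Boxes and Young diagrams}
As in \cite{LY}, the box $(i,j)$ lies in row $i$ from the \emph{bottom} and column
$j$ from the left. Write $u\le u'$ if the box $u$ is weakly southwest of $u'$, and
let $[u]$ be the rectangle of all boxes $\le u$. For $u=(i,j)$ and an integer $t$,
put $u+t=(i+t,j+t)$. These boxes form the {\bf diagonal} of $u$. A {\bf chain} is
a sequence of boxes, each strictly north and strictly east of the one before.

A {\bf Young diagram} $\nu$ is a finite union of rectangles $[u]$, and its
{\bf corners} are its maximal boxes. Call $u\in\nu$ a {\bf rim box} if
$u+1\notin\nu$. Thus each diagonal that meets $\nu$ has one rim box, and
\begin{equation}\label{eq:rim}
\text{no box of $\nu$ is strictly northeast of a rim box of $\nu$.}
\end{equation}

\subsection{Essential sets and covexillary permutations}
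The {\bf dots} of $w\in S_n$ are the boxes $(n+1-w(j),j)$. Let $r^w_u$ count the
dots in $[u]$. In Bruhat order, $v\le w$ means that $r^v_u\le r^w_u$ for all $u$.
The {\bf diagram} $D(w)$ consists of the $\binom n2-\ell(w)$ boxes that are
strictly south of the dot in their column and strictly west of the dot in their
row. The {\bf essential set} $\Ess(w)$ consists of those $(a,b)\in D(w)$ with
$(a+1,b),(a,b+1)\notin D(w)$. For any box $u=(a,b)$ put
\begin{align*}
R^w_u&=\{i\le a:\text{the dot of $w$ in row $i$ is in a column $>b$}\},\\
C^w_u&=\{j\le b:\text{the dot of $w$ in column $j$ is in a row $>a$}\}.
\end{align*}
Then $R^w_u\times C^w_u\subseteq D(w)$ and $(|R^w_u|,|C^w_u|)=u-r^w_u$. As $u$
moves weakly northwest, $R^w_u$ grows and $C^w_u$ shrinks.

A permutation $w$ is {\bf covexillary} if it avoids $3412$. Each of the following
is a classical equivalent condition; see \cite[Section~9]{Fulton} and
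\cite[Chapter~2]{Manivel}.
\begin{itemize}
\item[(C1)] No essential box is strictly northeast of another.
\item[(C2)] Permuting rows and columns turns $D(w)$ into a Young diagram
$\lambda(w)$.
\end{itemize}
From now on $w$ is covexillary, $\lambda=\lambda(w)$ has row lengths
$\lambda_1\ge\cdots\ge\lambda_l>0$, and $v\le w$ is arbitrary. By (C1), every
essential box is a rim box of
\[B(w)=\bigcup_{\fe\in\Ess(w)}[\fe].\]

The following standard description of $\lambda$ serves only to match our notation
with that of \cite{LY}.

\begin{lemma}\label{lem:shape}
The corners of $\lambda$ are the boxes $\fe''=\fe-r^w_\fe$ for $\fe\in\Ess(w)$.
\end{lemma}

\begin{proof}
The maximal product sets $R\times C$ in a Young diagram are the rectangles $[u]$
of its corners. By (C2), it is enough to show that the sets
$R^w_\fe\times C^w_\fe$ are maximal product sets in $D(w)$ and that they cover
$D(w)$.

Let $\fe=(a,b)$, so that $a\in R^w_\fe$. Since $(a,b+1)\notin D(w)$, the dot in
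column $b+1$ lies in a row $i\le a$, and $i\in R^w_\fe$. If $(i,j)$ and $(a,j)$ are
both in $D(w)$, then $j\in C^w_\fe$. So no column can be added to the product, and
by symmetry no row can.

Given $(i,j)\in D(w)$, take steps north or east inside $D(w)$ until reaching an
essential box $\fe$. The walk cannot enter the column of the dot in row $i$, nor
the row of the dot in column $j$. Hence $(i,j)\in R^w_\fe\times C^w_\fe$.
\end{proof}

\subsection{Kazhdan--Lusztig ideals}\label{sec:KL}
Let $Z^{(v)}$ be the $n\times n$ matrix with a $1$ at each dot of $v$, a variable
$z_{ij}$ at each $(i,j)\in D(v)$, and $0$ elsewhere. Let $\Cz$ be the polynomial
ring in these variables. For a matrix $M$, let $M_u$ be its submatrix on $[u]$,
and let $I_k(M)$ be the ideal of its $k\times k$ minors. This ideal is unchanged
when $M$ is multiplied on either side by an invertible matrix. The
{\bf Kazhdan--Lusztig ideal} is
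\[I_{v,w}=\sum_{\fe\in\Ess(w)}I_{r^w_\fe+1}\bigl(Z^{(v)}_\fe\bigr),\]
and these generators are the {\bf essential minors}. Summing over all boxes gives
the same ideal \cite[Lemma~3.10]{Fulton}.

Put $\mathcal N_{v,w}={\rm Spec}\,(\Cz/I_{v,w})$. The point $e_v$ has a
neighbourhood in $X_w$ isomorphic to $\mathcal N_{v,w}\times\mathbb A^{\ell(v)}$,
with $e_v$ at the origin; see \cite[Lemma~A.4]{KL} and \cite[Section~3]{WY08}. We
use this only for Theorem~\ref{thm:formulae}.

\section{The Gr\"obner basis theorem}

\subsection{The term order}\label{sec:order}
We recall the order $\prec_{v,w,\pi}$ of \cite[Sections~3 and~4.2]{LY}, which we
abbreviate to $\prec$. Let $\ff_i$ be the rim box of $B(w)$ on the diagonal of
$(i,\lambda_i)$. By \eqref{eq:rim}, the boxes $\ff_1,\dots,\ff_l$ proceed weakly
northwest, so
\[R^v_{\ff_1}\subseteq\cdots\subseteq R^v_{\ff_l}\subseteq\{1,\dots,n\}
\quad\text{and}\quad
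C^v_{\ff_l}\subseteq\cdots\subseteq C^v_{\ff_1}\subseteq\{1,\dots,n\}.\]
Let $\rho\in S_n$ list the rows in the order in which they enter the first
filtration, with ties listed increasingly. Let $\chi\in S_n$ do the same for the
columns and the second filtration. The {\bf shuffled matrix} $\widetilde Z$ has
entries $\tilde z_{ij}=z_{\rho(i),\chi(j)}$. Let $V$ be the set of boxes $u$ for
which $\tilde z_u$ is a variable of $\Cz$. The ordering $\pi$ ranks these variables
as in
\[\tilde z_{11}>\tilde z_{12}>\cdots>\tilde z_{1n}>\tilde z_{21}>\cdots.\]

Give $z_{ij}$ {\bf degree} $1$ and {\bf weight} $n+1-v(j)-i$, which is positive.
For monomials, $m\succ m'$ means that
\begin{itemize}
\item[(a)] $m$ has larger weight; or
\item[(b)] the weights agree and $m$ has \emph{smaller} degree; or
\item[(c)] weights and degrees agree and $m$ is lexicographically larger for $\pi$.
\end{itemize}

For $\fe\in\Ess(w)$ set
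\[\fe'=\fe-r^v_\fe,\qquad s_\fe=r^w_\fe-r^v_\fe\ge0,\qquad\text{so that}\quad
\fe'=\fe''+s_\fe.\]
By Lemma~\ref{lem:shape}, $\fe$ is one of the $\ff_i$. Hence, writing
$\fe'=(p,q)$,
\begin{equation}\label{eq:adapted}
R^v_\fe=\{\rho(1),\dots,\rho(p)\}\quad\text{and}\quad
C^v_\fe=\{\chi(1),\dots,\chi(q)\}.
\end{equation}
This is the only property of $\rho$ and $\chi$ that we use. It shows that the Young
diagram
\[\mu=\bigcup_{\fe\in\Ess(w)}[\fe']\]
lies in $V$. When $\fe$ moves weakly northwest, so does
$\fe'=(|R^v_\fe|,|C^v_\fe|)$. By (C1), each $\fe'$ is therefore a rim box of $\mu$.

\subsection{Statement of the theorem}
Call a chain {\bf forbidden} if, for some $\fe\in\Ess(w)$, it consists of
$s_\fe+1$ boxes of $[\fe']$.

\begin{theorem}[{\cite[Theorem~4.4]{LY}}]\label{thm:main}
For $w$ covexillary and $v\le w$, the ideal $I_{v,w}$ has its essential minors as
a $\prec$-Gr\"obner basis. Its initial ideal is generated by the squarefree
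monomials $\prod_{u\in\Gamma}\tilde z_u$, where $\Gamma$ is a forbidden chain.
\end{theorem}

We prove this by comparing $I_{v,w}$ with the {\bf ladder ideal}
\[L_{v,w}=\sum_{\fe\in\Ess(w)}I_{s_\fe+1}\bigl(\widetilde Z_{\fe'}\bigr)
\subseteq\Cz.\]

\begin{theorem}\label{thm:psi}
There is an automorphism $\psi$ of $\Cz$ with $\psi(L_{v,w})=I_{v,w}$ such that,
for every $f$, the polynomials $f$ and $\psi(f)$ have the same initial term and the
same component of lowest degree. In particular, $L_{v,w}$ defines the tangent cone
of $\mathcal N_{v,w}$ at the origin, and $\mathcal N_{v,w}$ is isomorphic to this
cone.
\end{theorem}

\begin{example}\label{ex:run}
Take $w=7531462$ and $v=5123746$, the running example of \cite{LY}. Here
$\rho=2143567$, $\chi=2341567$, and
\[\begin{array}{c|cc|cc|cc}
\fe&r^w_\fe&r^v_\fe&R^v_\fe&C^v_\fe&\fe'&s_\fe\\ \hline
(2,5)&1&1&\{2\}&\{1,2,3,4\}&(1,4)&0\\
(4,4)&2&1&\{1,2,4\}&\{2,3,4\}&(3,3)&1\\
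(6,4)&3&3&\{1,2,4\}&\{2\}&(3,1)&0
\end{array}\]
Thus
$L_{v,w}=\langle z_{21},z_{22},z_{23},z_{24},z_{12},z_{42},\,
z_{13}z_{44}-z_{14}z_{43}\rangle$.
The map $\psi$ of Section~\ref{sec:psi} fixes $z_{21}$. For $i=1,2,4$ it fixes
$z_{i4}$ and sends
\[z_{i3}\mapsto z_{i3}-z_{i4}z_{53},\qquad
z_{i2}\mapsto z_{i2}-z_{i3}z_{62}-z_{i4}z_{52}+z_{i4}z_{53}z_{62}.\]
The images of the seven generators of $L_{v,w}$ generate $I_{v,w}$.\qed
\end{example}

\section{Prime decomposition, multiplicity and Hilbert series}

\subsection{Pipe dreams and flagged tableaux}
A {\bf pipe dream} is a subset of $\mu$ obtained from $\lambda\subseteq\mu$ by a
sequence of moves. A move replaces a box $x$ of the subset by $x+1\in\mu$. It is
allowed when $x$ is the only box of the subset in the $2\times2$ square containing
$x$ and $x+1$.

Let $b_i$ be the row of the rim box of $\mu$ on the diagonal of $(i,\lambda_i)$.
By \eqref{eq:rim}, $b_1\le\cdots\le b_l$. A semistandard tableau of shape
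$\lambda$ is {\bf flagged} if its entries in row $i$ are at most $b_i$. A
{\bf flagged set-valued tableau} has a nonempty set in each box of $\lambda$, such
that every choice of one entry per box is a flagged semistandard tableau.

In \cite{LY} these objects are attached to a permutation $\Theta_{v,w}$ of shape
$\lambda$ whose essential boxes are the $\fe'$.\footnote{The display in
\cite[Definition--Lemma~5.1]{LY} prints the displacement of $\fe$ as
$r^w_\fe-r^v_\fe$. The text and examples after it use $r^v_\fe$, as we do.}
They depend only on $\lambda$ and on $B(\Theta_{v,w})=\mu$, so we have no need of
the permutation itself.

\begin{theorem}[{\cite[Theorem~5.5]{LY}}]\label{thm:prime}
The initial ideal is radical and equidimensional, with prime decomposition
\[\init_\prec I_{v,w}=\bigcap_{\text{pipe dreams }\mathcal P}
\langle\tilde z_u:u\in\mathcal P\rangle.\]
Its components correspond bijectively to the flagged semistandard tableaux of shape
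$\lambda$. Its Stanley--Reisner complex $\Delta$ is vertex decomposable, and is
homeomorphic to a ball or a sphere.
\end{theorem}

\subsection{The formulae}
Let
\[G(t)=\sum_U(-1)^{|U|-|\lambda|}(1-t)^{|U|},\]
where $U$ runs over the flagged set-valued tableaux of shape $\lambda$ and $|U|$ is
the number of entries of $U$.

\begin{theorem}[{\cite[Theorems~6.1, 6.2 and~6.6]{LY}}]\label{thm:formulae}
The tangent cones of $\mathcal N_{v,w}$ at the origin and of $X_w$ at $e_v$ have
Hilbert series $G(t)/(1-t)^{\binom n2-\ell(v)}$ and $G(t)/(1-t)^{\binom n2}$,
respectively. The multiplicity ${\rm mult}_{e_v}(X_w)$ is the number of flagged
semistandard tableaux of shape $\lambda$, which equals
\[\det\left(\binom{b_i+\lambda_i-i+j-1}{\lambda_i-i+j}\right)_{1\le i,j\le l}.\]
\end{theorem}

\begin{example}
In Example~\ref{ex:run} we have $\lambda=(4,2,1)$, $\mu=(4,3,3)$ and
$(b_1,b_2,b_3)=(1,3,3)$. The only possible move takes $(2,2)$ to $(3,3)$. The
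multiplicity is $2$, and the tangent cone of $X_w$ at $e_v$ has Hilbert series
$(1+t)/(1-t)^{14}$.\qed
\end{example}

\section{Proof of the main theorem}

\subsection{The change of coordinates; proof of Theorem~\ref{thm:psi}}
\label{sec:psi}
In this section ``dot'' means dot of $v$. Label each row and each column of
$Z^{(v)}$ by the dot it contains. With this indexing $Z^{(v)}=1+N$, where
$N_{dd'}$ is a variable if $d'$ is strictly northwest of $d$, and is $0$ otherwise.
The weight of this variable is ${\rm row}(d')-{\rm row}(d)$. Let $E$ be the
diagonal matrix with $E_{dd}=1$ if $d\in B(w)$ and $E_{dd}=0$ otherwise. Define
\[Y=N(1+EN)^{-1}=N-NEN+NENEN-\cdots.\]
Explicitly,
\begin{equation}\label{eq:paths}
Y_{dd'}=\sum(-1)^{k-1}N_{d_0d_1}N_{d_1d_2}\cdots N_{d_{k-1}d_k}.
\end{equation}
The sum is over all {\bf paths} $d=d_0,d_1,\dots,d_k=d'$, $k\ge1$, in which each
dot is strictly northwest of the one before and the interior dots
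$d_1,\dots,d_{k-1}$ lie in $B(w)$.

Let $\psi$ be the algebra map sending each variable $N_{dd'}$ to $Y_{dd'}$. The
weights along a path telescope, so $Y_{dd'}$ is $N_{dd'}$ plus terms of the same
weight and larger degree. Hence, for each monomial $m$,
\[\psi(m)=m+(\text{terms of the same weight and larger degree}),\]
and these further terms are all $\prec m$. So $\psi$ preserves initial terms and
components of lowest degree. It is unitriangular on each of the finite-dimensional
weight spaces, and is therefore an automorphism.

Now fix $\fe=(a,b)\in\Ess(w)$ and consider three sets of dots:
\[R=\{\text{row}\le a,\ \text{column}>b\},\quad
K=\{\text{row}\le a,\ \text{column}\le b\},\quad
C=\{\text{row}>a,\ \text{column}\le b\}.\]
Then $|K|=r^v_\fe$. Up to the order of rows and columns,
$N_{RC}=\widetilde Z_{\fe'}$ by \eqref{eq:adapted}, and
\[Z^{(v)}_\fe=\begin{pmatrix}1+N_{KK}&N_{KC}\\ N_{RK}&N_{RC}\end{pmatrix}.\]
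The block $1+N_{KK}$ is unipotent. Using it to clear the two adjacent blocks gives
\begin{equation}\label{eq:schur}
I_{r^w_\fe+1}\bigl(Z^{(v)}_\fe\bigr)=I_{s_\fe+1}(A),\qquad\text{where}\quad
A=N_{RC}-N_{RK}(1+N_{KK})^{-1}N_{KC}.
\end{equation}

Any dot outside $R\cup K\cup C$ is strictly northeast of $\fe$. By \eqref{eq:rim}
it is not in $B(w)$, so no path passes through it. A path from $R$ to $C$ therefore
visits some dots of $R$, then some (possibly no) dots of $K$, then some dots of
$C$. Cut it at its last dot in $R$ and at its first dot in $C$. Since
$K\subseteq B(w)$, the middle pieces sum to $A$, and \eqref{eq:paths} factors as
\begin{equation}\label{eq:factor}
Y_{RC}=(1+N_{RR}E_{RR})^{-1}\;A\;(1+E_{CC}N_{CC})^{-1}.
\end{equation}
The outer factors are invertible over $\Cz$. Thus
\[\psi\bigl(I_{s_\fe+1}(\widetilde Z_{\fe'})\bigr)=I_{s_\fe+1}(Y_{RC})
=I_{s_\fe+1}(A)=I_{r^w_\fe+1}\bigl(Z^{(v)}_\fe\bigr).\]
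The map $\psi$ does not depend on $\fe$, so summing over $\fe$ gives
$\psi(L_{v,w})=I_{v,w}$. The assertions about the tangent cone follow because
$L_{v,w}$ is homogeneous for the degree.\qed

\subsection{Ladder determinantal ideals}
In the next statement $\mu$ can be any Young diagram.

\begin{proposition}\label{prop:ladder}
Let $X=(x_u)_{u\in\mu}$ be an array of variables, with a term order such that
\begin{equation}\label{eq:swap}
x_{ij}x_{i'j'}\succ x_{ij'}x_{i'j}\qquad\text{whenever $i<i'$, $j<j'$ and
$(i',j')\in\mu$.}
\end{equation}
Let $L=\sum_kI_{s_k+1}(X_{u_k})$, where the $u_k$ are rim boxes of $\mu$ and
$s_k\ge0$. The initial monomials of the generating minors are the products over
chains of $s_k+1$ boxes in $[u_k]$, and they generate $\init_\prec L$.
\end{proposition}

\begin{proof}
A term of a minor that is not a chain can be increased to another term by
\eqref{eq:swap}. This proves the first claim.

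The {\bf content} of a monomial is the pair formed by its multiset of row indices
and its multiset of column indices. Call a monomial {\bf flat} if its support has
no chain of two boxes. A flat monomial is determined by its content, since it pairs
the rows in increasing order with the columns in decreasing order. By
\eqref{eq:swap}, the smallest monomial of a given content is flat. So \emph{every
flat monomial is the smallest of its content}.

Let $m$ be a monomial whose support contains no chain of $s_k+1$ boxes of $[u_k]$,
for any $k$. We must show that $m\notin\init_\prec L$. Let the height of a box in
the support of $m$ be the largest size of a chain in the support that ends at this
box. Factor $m=m_1\cdots m_h$, where $m_t$ collects all factors of height $t$. The
$m_t$ are flat, their supports are disjoint, and
\begin{equation}\label{eq:height}
\text{if $t>s_k$, then the support of $m_t$ misses $[u_k]$.}
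\end{equation}
Take new variables $\alpha_{it},\beta_{tj}$ and define algebra maps by
\[\varphi_t(x_{ij})=\alpha_{it}\beta_{tj},\qquad
\varphi(x_{ij})=\sum_{t=1}^h\alpha_{it}\beta_{tj}.\]
Let
\[\Lambda(f)=\text{the coefficient of }
M=\varphi_1(m_1)\cdots\varphi_h(m_h)\text{ in }\varphi(f).\]

\smallskip
\noindent\emph{Claim 1: $\Lambda(m)=1$, and $\Lambda(m')=0$ for all monomials
$m'\prec m$.}

The number $\Lambda(m')$ counts the ways to distribute the factors of $m'$ among
monomials $m'_1,\dots,m'_h$ so that $m'_t$ has the content of $m_t$. In any such
distribution $m'_t\succeq m_t$, since $m_t$ is flat. Hence $m'\succeq m$, with
equality only if $m'_t=m_t$ for all $t$. For $m'=m$ there is exactly one
distribution, because the supports of the $m_t$ are disjoint.

\smallskip
\noindent\emph{Claim 2: $\Lambda(L)=0$.}

Fix $k$ and write $u_k=(p,q)$ and $s=s_k$. Give $\alpha_{it}$ grade $1$ if $t>s$
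and $i\le p$. Give $\beta_{tj}$ grade $-1$ if $t>s$ and $j>q$. Give all other
variables grade $0$. By \eqref{eq:rim}, no $(i,j)\in\mu$ has both $i>p$ and $j>q$.
So for $(i,j)\in\mu$, the product $\alpha_{it}\beta_{tj}$ has grade $1$ if $t>s$
and $(i,j)\in[u_k]$, and has grade $0$ otherwise. By \eqref{eq:height}, $M$ has
grade $0$. We may therefore delete the summands of grade $1$ from every
$\varphi(x_{ij})$ without changing $\Lambda$. After the deletion, $X_{u_k}$ is sent
to the product of a $p\times s$ matrix and an $s\times q$ matrix, so its minors of
size $s+1$ are sent to $0$. Thus $\Lambda$ vanishes on the ideal
$I_{s_k+1}(X_{u_k})$. This holds for every $k$, and $\Lambda$ is linear.

\smallskip
If some $f\in L$ had initial term $m$, then $\Lambda(f)$ would be $1$ by Claim~1
and $0$ by Claim~2.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:main}}
Take $x_u=\tilde z_u$ for $u\in\mu$. The two sides of \eqref{eq:swap} have the same
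weight and degree, and $\tilde z_{ij}$ is the first of the four variables in $\pi$.
So \eqref{eq:swap} holds. Apply Proposition~\ref{prop:ladder} to the rim boxes
$\fe'$ and the integers $s_\fe$. A Gr\"obner basis remains one when the unused
variables are adjoined, so $\init_\prec L_{v,w}$ is generated by the monomials of
the forbidden chains. By Theorem~\ref{thm:psi},
\[\init_\prec I_{v,w}=\init_\prec L_{v,w}.\]

It remains to see that each of these monomials is the initial monomial of an
essential minor. In the notation of Section~\ref{sec:psi}, a forbidden chain for
$\fe$ gives the initial monomial of $\det N_{R'C'}$, for some $R'\subseteq R$ and
$C'\subseteq C$ of size $s_\fe+1$. The minor of $Z^{(v)}_\fe$ with rows $K\cup R'$
and columns $K\cup C'$ has size $r^w_\fe+1$, so it is essential. It equals
$\pm\det A_{R'C'}$. By \eqref{eq:schur}, this is $\pm\det N_{R'C'}$ plus terms of
the same weight and larger degree, so it has the required initial monomial.\qed

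\section{Proofs of the combinatorial theorems}

By Theorem~\ref{thm:main}, the faces of $\Delta$ are the subsets of $V$ that
contain no forbidden chain.

\subsection{Shifts}
A {\bf shift} on $\lambda$ is a weakly increasing function
$\sigma:\lambda\to\mathbb Z_{\ge0}$. Call it {\bf admissible} if
$\sigma(\fe'')\le s_\fe$ for all $\fe\in\Ess(w)$. Put
$\sigma^-(u)=\max\{\sigma(u'):u'<u\}$, with $\max\emptyset=0$, and
\[P(\sigma)=\{u+\sigma(u):u\in\lambda\},\qquad
Q(\sigma)=\{u+t:u\in\lambda,\ \sigma^-(u)\le t<\sigma(u)\}.\]
Since $\sigma^-(u+1)\ge\sigma(u)$, the segments
$\{u+t:\sigma^-(u)\le t\le\sigma(u)\}$ are disjoint, and on each diagonal they
occur in the order of the boxes $u$. Hence $P(\sigma)$ has $|\lambda|$ elements,
determines $\sigma$, and is disjoint from $Q(\sigma)$.

\begin{lemma}\label{lem:dictionary}
The maps $\sigma\mapsto P(\sigma)$ and $\sigma\mapsto T_\sigma$, where
$T_\sigma(i,j)=i+\sigma(i,j)$, are bijections from the admissible shifts to the
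pipe dreams and to the flagged semistandard tableaux, respectively.
\end{lemma}

\begin{proof}
The map $\sigma\mapsto T_\sigma$ is a bijection from all shifts to all semistandard
tableaux of shape $\lambda$. The containment $P(\sigma)\subseteq\mu$ can be tested
on the corners of $\lambda$, where it says that $\sigma$ is admissible, because
$\fe''+s_\fe$ is a rim box of $\mu$. It can also be tested on the last box of each
row, where it says that $T_\sigma$ is flagged.

Let $x=u+\sigma(u)$, and suppose that another box $u'+\sigma(u')$ lies in the
$2\times2$ square containing $x$ and $x+1$. Then $u$ and $u'$ are on equal or
adjacent diagonals, so they are comparable. As $\sigma$ is weakly increasing, this
forces $u'-u\in\{0,1\}^2$ and $\sigma(u')=\sigma(u)$. Conversely, every such $u'$
gives a box in the square. So $x$ is alone in the square exactly when raising
$\sigma(u)$ by $1$ gives a shift. The moves are thus the raisings that yield
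admissible shifts. Every admissible shift is reached from $0$ in this way, since a
nonzero shift can be lowered at a minimal box of its support.
\end{proof}

\begin{proposition}\label{prop:partition}
The set of faces of $\Delta$ is the disjoint union, over the admissible shifts
$\sigma$, of the nonempty intervals
$\{F:Q(\sigma)\subseteq F\subseteq V\setminus P(\sigma)\}$.
\end{proposition}

\begin{proof}
The intervals are nonempty because $Q(\sigma)\subseteq\mu\setminus P(\sigma)$ for
admissible $\sigma$. Let $F\subseteq V$. The conditions $Q(\sigma)\subseteq F$ and
$P(\sigma)\cap F=\emptyset$ say that each $\sigma(u)$ is the least
$t\ge\sigma^-(u)$ with $u+t\notin F$. By recursion on $u$, exactly one shift
$\sigma$ satisfies them. We show that it is admissible if and only if $F$ is a
face.

If $0\le t<\sigma(u)$, then $F$ contains a chain of $t+1$ boxes in $[u+t]$. To see
this, take $u'\le u$ minimal with $\sigma(u')>t$. Then
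$u'+t\in Q(\sigma)\subseteq F$. For $t>0$, append this box to a chain of $t$ boxes
of $F$ in $[u'+(t-1)]$, which exists by induction on $t$. Taking $u=\fe''$ and
$t=s_\fe$ shows that $F$ contains a forbidden chain if $\sigma$ is not admissible.

Now let $\sigma$ be admissible. A forbidden chain for $\fe$ can be written as
$u_0,u_1+1,\dots,u_s+s$, where $s=s_\fe$ and $u_0\le\cdots\le u_s\le\fe''$. The map
$t\mapsto\sigma(u_t)$ is a weakly increasing map from $\{0,\dots,s\}$ to itself, so
it has a fixed point $t$. Then $u_t+t\in P(\sigma)$, and the chain is not contained
in $F$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:prime}}
By Proposition~\ref{prop:partition}, the facets of $\Delta$ are the sets
$V\setminus P(\sigma)$ for admissible $\sigma$, all of which have the same size.
With Lemma~\ref{lem:dictionary}, this gives the prime decomposition and the
bijection.

Recall that a pure complex is {\bf vertex decomposable} if it is a simplex
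(possibly $\{\emptyset\}$), or has a vertex whose deletion and link are vertex
decomposable. Let $\tau$ be a shift on any Young diagram $\nu$, and let $W$ be a
finite set containing $P(\sigma)$ for all shifts $\sigma\le\tau$. Let
$\Delta(\nu,\tau,W)$ be the pure complex with facets $W\setminus P(\sigma)$ for
these $\sigma$. Our complex is $\Delta(\lambda,\tau,V)$ with
$\tau(u)=\min\{s_\fe:u\le\fe''\}$. We show by induction on $|W|$ that all these
complexes are vertex decomposable.

If $\nu$ is empty we have a simplex. Otherwise choose a corner $u$ and put
$x=u+\tau(u)$. Then $x\in P(\sigma)$ if and only if $\sigma(u)=\tau(u)$, and any
$\sigma\le\tau$ remains a shift when $\sigma(u)$ is raised to $\tau(u)$. So the
deletion of $x$ is
$\Delta(\nu\setminus\{u\},\tau|_{\nu\setminus\{u\}},W\setminus\{x\})$. If
$\tau(u)=0$, this is the whole complex. If $\tau(u)>0$, the link of $x$ is
$\Delta(\nu,\tau',W\setminus\{x\})$, where $\tau'$ equals $\min(\tau,\tau(u)-1)$ on
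$[u]$ and equals $\tau$ elsewhere. This completes the induction.

Vertex decomposable complexes are shellable \cite{PB}. A pure shellable complex in
which each face of codimension one lies in at most two facets is homeomorphic to a
ball or a sphere \cite{DK}. So let $H\subseteq V$ be the complement of a face of
codimension one. On every diagonal but one, $H$ has as many boxes as $\lambda$. On
the remaining diagonal it has one more; call its boxes there $x_0<\cdots<x_k$. Any
$P(\sigma)\subseteq H$ has the form $H\setminus\{x_i\}$. If there were three such
sets, two of them would be $P(\sigma)=H\setminus\{x_i\}$ and
$P(\sigma')=H\setminus\{x_j\}$ with $j\ge i+2$. Let $u$ be the $(i+1)$-st box of
$\lambda$ on this diagonal. Then
\[u+\sigma(u)=x_{i+1}=(u+1)+\sigma'(u+1),\]
so $\sigma(u)>\sigma'(u+1)$. But $\sigma$ and $\sigma'$ agree on all other
diagonals, in particular at the box $u'$ directly north of $u$. This gives
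$\sigma(u)\le\sigma(u')=\sigma'(u')\le\sigma'(u+1)$, a contradiction.\qed

\subsection{Proof of Theorem~\ref{thm:formulae}}
By Theorem~\ref{thm:psi}, the tangent cone of $\mathcal N_{v,w}$ is defined by the
homogeneous ideal $L_{v,w}$, whose initial ideal is the Stanley--Reisner ideal of
$\Delta$. Its Hilbert series therefore counts the monomials supported on faces of
$\Delta$. By Proposition~\ref{prop:partition}, it equals
\begin{equation}\label{eq:hilb}
\sum_{\sigma\text{ admissible}}\frac{t^{|Q(\sigma)|}}{(1-t)^{|V|-|\lambda|}}.
\end{equation}
(A positive formula of this kind appears in \cite{LY2}.)

Group the flagged set-valued tableaux by the tableau $T_\sigma$ of their largest
entries. The other entries in a box $u=(i,j)$ form an arbitrary subset of
$\{i+k:\sigma^-(u)\le k<\sigma(u)\}$. So the group of $T_\sigma$ contributes
\[(1-t)^{|\lambda|}\bigl(1-(1-t)\bigr)^{|Q(\sigma)|}
=(1-t)^{|\lambda|}\,t^{|Q(\sigma)|}\]
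to $G(t)$. Hence \eqref{eq:hilb} is $G(t)/(1-t)^{|V|}$, where
$|V|=\binom n2-\ell(v)$. By Section~\ref{sec:KL}, passing to $X_w$ divides the
series by $(1-t)^{\ell(v)}$.

Setting $t=1$ in the numerator of \eqref{eq:hilb} shows that the multiplicity
counts admissible shifts, or equivalently flagged tableaux. For weakly increasing
$b_i$, the flagged Jacobi--Trudi identity \cite{Wachs} says that the generating
function of these tableaux is
$\det\bigl(h_{\lambda_i-i+j}(x_1,\dots,x_{b_i})\bigr)$, where $h_k$ is the complete
homogeneous symmetric polynomial. Setting all variables to $1$ gives the stated
determinant.\qed

\section{Final remarks}

The hypothesis on $w$ enters Section~5 twice, both times through \eqref{eq:rim}.
It keeps the paths in \eqref{eq:factor} out of the region northeast of $\fe$, and
it rules out products $\alpha_{it}\beta_{tj}$ of negative grade in Claim~2. Some
hypothesis is necessary: \cite[Section~8]{LY} shows that for $w=45231$ and
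$v=23451$ the essential minors are not a Gr\"obner basis for any of the orders
$\prec_{v,w,\pi}$. Our argument does not address the conjectures made there for
general $w$.

Both $\psi$ and $\Lambda$ are defined over $\mathbb Z$, and $\Lambda(m)=1$. So the
proofs of Theorems~\ref{thm:main}, \ref{thm:psi} and~\ref{thm:prime}, and of
\eqref{eq:hilb}, work over every field. This recovers the independence of
characteristic noted in \cite{LY}.

\end{document}
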